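# Corrugated Conformally Flat Initial Data for Nearly Extremal Black Holes and their Early Evolution

Claude

*Autonomous unpublished manuscript*

## Abstract

The known conformally flat initial data for a single black hole stop at $\epsilon_S=S/M_{\rm ADM}^2\approx0.93$–$0.94$. We prove that conformal flatness does not impose this limit. For every rotating subextremal Kerr black hole we construct smooth, exactly conformally flat, vacuum puncture data whose mass and spin are arbitrarily close to the Kerr values. Hence $\epsilon_S$ can be brought arbitrarily close to $1$. The extrinsic curvature is essentially the conformal Kerr one plus a rapid azimuthal oscillation, and its trace vanishes outside a solid torus. To leading order the oscillation is a corrugation of the slice and adds no energy. We also show that the development of the data contains a nearby slice which is arbitrarily close to a Boyer-Lindquist slice of Kerr and carries a marginally outer trapped surface of nearly the Kerr area.

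## I. Introduction

Many black-hole simulations start from conformally flat puncture data [1], and rapid rotation is their best known weakness. The Bowen-York extrinsic curvature [2] reaches $\epsilon_S=S/M_{\rm ADM}^2=0.928$ [3]. Dain, Lousto and Takahashi [4] obtained $0.932$ with the conformal Kerr extrinsic curvature. Lousto, Nakano, Zlochower, Mundim and Campanelli [5] asked how much higher one can go by changing the extrinsic curvature while the metric stays conformally flat. Mixing the two previous choices, they found $0.9324$. The largest value we know is $\epsilon_S\approx0.94$, obtained by Lovelace, Owen, Pfeiffer and Chu [6] with conformally flat thin-sandwich data. All these values are numerical and concern maximal, axisymmetric slices.

Higher spins have been reached with conformally curved metrics [6,7], and conformal flatness is still described as the obstacle [8]. This view is supported by several results excluding conformally flat slices of Kerr [9–12]. Those results concern exact slices, however. They do not say how closely conformally flat data can approach Kerr.

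Our starting point is that a Boyer-Lindquist slice fails to be conformally flat only because its azimuthal circles are too long. A spacelike curve becomes shorter when it oscillates in time, so a corrugation of the slice can remove the excess. Corrugations go back to Nash and Kuiper [13], and Boukholkhal [14] has used their Lorentzian version to construct isometric and conformal embeddings. Here a corrugation gives only approximate conformal flatness, and the main task is to make it exact while solving the constraints. For this we use a high-frequency expansion, as in the work of Choquet-Bruhat and Touati on gravitational waves [15]. We then invert the linearized constraints through their adjoint, as in gluing constructions [16]. The extrinsic curvature grows with the frequency, so the inversion needs a new uniform estimate.

In this paper we prove the following. *Let $0<a<m$. There is a sequence of smooth solutions $(g,K)$ of the vacuum constraints on $\mathbb R^3\setminus\{0\}$, each with two asymptotically flat ends, such that:*

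1. *The metric is exactly $g_{ij}=\psi^4\delta_{ij}$, with $\psi\to1$ at infinity and $\psi=\sqrt{m^2-a^2}/(2r)+O(1)$ at the puncture. The trace of $K$ has compact support.*
2. *The linear momentum vanishes, $M_{\rm ADM}\to m$, and $S\to ma$.*
3. *The developments contain spacelike slices whose data converge to the Boyer-Lindquist data of Kerr, in $C^1\times C^0$ on compact sets. These slices contain marginally outer trapped surfaces whose areas tend to that of the Kerr horizon.*

Thus $\epsilon_S\to a/m$, which may be any number in $(0,1)$. Property 3 matters because our data are not axisymmetric, and without that symmetry a large angular momentum can be stored far from the hole [17].

## II. Initial Value Problem for a Spinning Black Hole

We take $K$ to be the tangential derivative of the unit normal $e_0$. The vacuum constraints are
$$
\mathcal H=\tfrac12\left[R+({\rm tr}K)^2-|K|^2\right]=0,\qquad \mathcal J={\rm div}\left[K-({\rm tr}K)g\right]=0 .
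$$
The usual formulas for a conformal change give, for any function $f$ and symmetric tensor $k$,
$$
\begin{aligned}
e^{2f}\mathcal H(e^{2f}g,e^fk)&=\mathcal H(g,k)-2\Delta f-|\nabla f|^2,\\
e^{f}\mathcal J(e^{2f}g,e^fk)&=\mathcal J(g,k)+2k(\nabla f,\cdot).
\end{aligned}\tag{1}
$$

Let $x=(\rho,z)$ be coordinates on the meridional half-plane, with indices $A,B$. Consider maximal axisymmetric data
$$
h+U^2d\varphi^2,\qquad U\,(c\otimes d\varphi+d\varphi\otimes c),\tag{2}
$$
where the metric $h$, the function $U$ and the one-form $c$ live on the half-plane. We write $D$ for the derivative and $G$ for the Gauss curvature of $h$. The constraints reduce to
$$
\Delta_hU=(G-|c|^2)U,\qquad {\rm div}_h(U^2c)=0.\tag{3}
$$
The second equation depends only on the conformal class of $h$ and on $\xi=U^2c$. The spin $S$ is one quarter of the flux of $\xi$ across a half-circle around the puncture.

Kerr data in quasi-isotropic coordinates have this form [4], with $h=(\Sigma/r^2)(d\rho^2+dz^2)$, $U^2=e^{2q_K}\Sigma\sin^2\theta$, and
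$$
e^{2q_K}=1+\frac{a^2(\Sigma+2mr_{\rm BL})\sin^2\theta}{\Sigma^2}.\tag{4}
$$
Here $\Sigma=r_{\rm BL}^2+a^2\cos^2\theta$ and $r_{\rm BL}=r+m+(m^2-a^2)/(4r)$. We denote the Kerr value of $\xi$ by $\xi_K$. The property we exploit is that $q_K>0$ off the axis.

Decay is measured with $r_{\rm BL}$, which diverges at both ends. We use a standard fact about asymptotically flat manifolds [18]. If $0\le V=O(r_{\rm BL}^{-3})$, then
$$
\Delta-V:\ W^{2,4}_{-3/4}\to L^4_{-11/4}\quad\text{is an isomorphism.}\tag{5}
$$
The subscripts are the decay rates of the weighted spaces. Sources that are $O(r_{\rm BL}^{-7/2})$ give solutions that are $O(r_{\rm BL}^{-1})$.

We first make the data conformally flat near the axis and in the ends. Let $0\le\eta\le1$ be smooth, zero on $[0,1]$ and one on $[2,\infty)$. Set
$$
q=\eta_\delta^2\,q_K,\qquad \eta_\delta=\eta(\sin\theta/\delta)\,\eta\big(m/(\delta r_{\rm BL})\big).
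$$
Let $(\gamma,\sigma)$ be the pair (2) obtained from Kerr by replacing $q_K$ with $q$ and keeping $\xi=\xi_K$. Then $(\bar g,\bar K)=(e^{2\bar v}\gamma,e^{-\bar v}\sigma)$ solves the constraints provided
$$
4\Delta_\gamma\bar v+2|\nabla\bar v|^2=R_\gamma-e^{-4\bar v}|\sigma|^2.\tag{6}
$$

For $j\le2$, the $j$th derivatives of $\gamma-g_{\rm Kerr}$ are bounded by $C(\sin\theta)^{2-j}r_{\rm BL}^{-2-j}$, and they vanish where $\eta_\delta\equiv1$. So $\gamma\to g_{\rm Kerr}$ in weighted $C^1$ as $\delta\to0$. By dominated convergence, $R_\gamma-|\sigma|^2\to0$ in $L^4_{-11/4}$.

The linearization of (6) at Kerr is $4(\Delta-|K|^2)$. By (5) and the implicit function theorem, (6) has an axisymmetric solution with $\bar v\to0$ in $W^{2,4}_{-3/4}$, hence in $C^1$. It is smooth and $O(r_{\rm BL}^{-1})$. The mass changes by $-(4\pi)^{-1}\oint_\infty\nabla\bar v$, which tends to zero because (6) gives $\Delta\bar v\to0$ in $L^1$.

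Thus $(\bar g,\bar K)$ has spin $ma$, and as $\delta\to0$ it tends to Kerr in $C^1\times C^0$ with mass tending to $m$. We now fix a small $\delta$, on which constants may depend. We write $(h,U,c_0)$ for the fields (2) of $(\bar g,\bar K)$ and put $u=e^{-q}U$. The metric
$$
g_0=h+u^2d\varphi^2
$$
is conformally flat. It equals $\bar g$ outside a compact solid torus $\mathcal T$ that avoids the axis.

## III. Corrugation of Conformally Flat Initial Data

Let $n$ be a large integer, $\varepsilon=1/n$ and $s=n\varphi$. A dot denotes $\partial_s$, and $\langle\cdot\rangle$ denotes the average over a period. We introduce the rapidity
$$
\beta=\alpha(x)\cos s,\qquad I_0(\alpha)=e^{q},
$$
where $I_0(\alpha)=\langle e^{\alpha\cos s}\rangle$ is the modified Bessel function. Since $\log I_0$ is a smooth function of $\alpha^2$ with positive derivative, $\alpha$ equals $\eta_\delta\sqrt{q_K}$ times a smooth function of $q$. It is therefore smooth and supported in $\mathcal T$. By construction,
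$$
\langle ue^{\pm\beta}\rangle=U.\tag{7}
$$

We seek data $(e^{2f}g_0,e^fk)$. In a $g_0$-orthonormal frame with third vector $u^{-1}\partial_\varphi$ we take
$$
k_{33}=\frac{\dot\beta}{\varepsilon u},\qquad k_{3A}=b_A=D_A\beta+\zeta_A,\qquad k_{AB}=\tfrac12\varepsilon\nu\,\delta_{AB}.\tag{8}
$$
The unknowns $f,\zeta,\nu$ depend on $x$ and periodically on $s$. We require $f$ and $\zeta$ to be even in $s$, and $\nu$ to be odd.

With a prime denoting $u^{-1}\partial_\varphi$, Eq. (1) turns the constraints into
$$
\begin{aligned}
0&=G-\frac{\Delta_hu}{u}-2f''-f'^2-\frac2u{\rm div}_h(uDf)-|Df|^2+\varepsilon\nu k_{33}+\tfrac14\varepsilon^2\nu^2-|b|^2,\\
0&=-\varepsilon\nu'+u^{-2}{\rm div}_h(u^2b)+2k_{33}f'+2b\cdot Df,\\
0&=b'-u^{-1}D(uk_{33})-\tfrac12\varepsilon uD(\nu/u)+2f'b+\varepsilon\nu Df .
\end{aligned}
$$
Defining $\mu$ by $2f'=\varepsilon\mu$ removes all negative powers of $\varepsilon$:
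$$
\dot f=\tfrac12\varepsilon^2u\mu,\qquad 
\dot\zeta=\varepsilon^2u\left[\tfrac12uD(\nu/u)-\mu b-\nu Df\right],\tag{9}
$$
$$
\partial_s\left[e^{\mp\beta}(\mu\pm\nu)\right]=e^{\mp\beta}(\mathcal A\pm\mathcal B),\tag{10}
$$
where
$$
\begin{aligned}
\mathcal A&=uG-\Delta_hu-u|b|^2-2\,{\rm div}_h(uDf)-u|Df|^2+\tfrac14\varepsilon^2u(\nu^2-\mu^2),\\
\mathcal B&=u^{-1}{\rm div}_h(u^2b)+2u\,b\cdot Df.
\end{aligned}
$$

The right sides of (9) are odd in $s$, so they have even periodic primitives. The right sides of (10) are even, and they have odd periodic primitives exactly when their averages vanish.

To compute these averages, first take $\varepsilon=0$, $f=v(x)$ and $\zeta=c(x)$. With $\tilde u=e^vu$ we have
$$
e^v\mathcal A=\tilde u\,(G-\Delta_hv-|b|^2)-\Delta_h\tilde u,\qquad e^v\mathcal B=\tilde u^{-1}{\rm div}_h(\tilde u^2b).
$$
Substituting $b=D\beta+c$ and $W_\pm=\tilde ue^{\mp\beta}$ gives
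$$
e^{v\mp\beta}(\mathcal A\pm\mathcal B)=(G-\Delta_hv-|c|^2)W_\pm-\Delta_hW_\pm\pm\left(2c\cdot DW_\pm+W_\pm\,{\rm div}_hc\right).\tag{11}
$$
This expression is *linear* in $W_\pm$, and $\langle W_\pm\rangle=W:=e^vU$ by (7). The averages therefore vanish if and only if
$$
\Delta_hW=(G-\Delta_hv-|c|^2)W,\qquad{\rm div}_h(W^2c)=0.\tag{12}
$$
These are the constraints (3) for the conformally curved metric $e^{2v}\bar g$. In particular, $v=0$, $c=c_0$ solves them.

We now solve (9) and (10) as formal series in $\varepsilon^2$. Write
$$
v=\langle f\rangle=\sum_{j\ge1}\varepsilon^{2j}v_j,\qquad \xi=e^{2v}U^2\langle\zeta\rangle=\xi_K+\sum_{j\ge1}\varepsilon^{2j}\xi_j .
$$
By (9), the oscillating parts of $f$ and $\zeta$ are $O(\varepsilon^2)$. Using (3) and (11), the full solvability conditions become
$$
\begin{aligned}
2\Delta_{\bar g}v+|Dv|^2+e^{-4v}U^{-4}|\xi|^2-|c_0|^2&=\varepsilon^2\mathcal S_1,\\
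{\rm div}_h\xi&=\varepsilon^2\mathcal S_2.
\end{aligned}\tag{13}
$$
Every term of $\mathcal S_1$ and $\mathcal S_2$ contains $\mu$, $\nu$, or an oscillating part of $f$ or $\zeta$.

At order zero, (10) determines odd functions $\mu_0,\nu_0$ supported in $\mathcal T$. Suppose that all orders below $j$ are known, with $\mu$, $\nu$ and the oscillating parts supported in $\mathcal T$. Order $j$ follows in four steps.

1. Equation (9) gives the oscillating parts of $f_j$ and $\zeta_j$. The right sides of (13) at order $j$ are then known and supported in $\mathcal T$.
2. We solve for $\xi_j$. Fix $\xi^*=\chi_1(r)\chi_2(\theta)\,dr/r$, where $\chi_1$ steps from $0$ to $1$ and $\chi_2\ge0$ is a bump at the equator. Its divergence has compact support and nonzero integral. After subtracting a multiple of this divergence, the source has zero integral, so it is the divergence of a compactly supported one-form. The resulting $\xi_j$ vanishes near the axis and contributes $O(r_{\rm BL}^{-3})$ to $k$.
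3. The first equation of (13) prescribes $(\Delta_{\bar g}-|\bar K|^2)v_j$ as a smooth $O(r_{\rm BL}^{-4})$ function. We solve it by (5).
4. Equation (10) now has unique odd periodic solutions $\mu_j,\nu_j$. Outside $\mathcal T$ its right sides are independent of $s$ and have zero mean, so $\mu_j=\nu_j=0$ there.

Truncating $f,\zeta,\nu$ at order $L$ gives smooth conformally flat data $(g_n,K_n)$ with
$$
|\mathcal H|+|\mathcal J|\le C\varepsilon^{2L}r_{\rm BL}^{-4}.\tag{14}
$$
Each derivative of this error costs at most a factor $n$. The metrics $g_n$ are bounded in $C^2$ and tend to $g_0$ in weighted $C^1$, while $|K_n|\le Cn$ and $|\nabla K_n|\le Cn^2$. Outside $\mathcal T$, $K_n=O(r_{\rm BL}^{-3})$ uniformly in $n$.

The data are invariant under rotation by $2\pi/n$. The reflection $\varphi\to-\varphi$ preserves $g_n$ and reverses $K_n$.

## IV. Analysis of the Corrugated Initial Data

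To remove the error (14), we replace $(g_n,K_n)$ by
$$
g=e^{2y}g_n,\qquad K=e^y\left[K_n+p-\tfrac12({\rm tr}\,p)\,g_n\right].\tag{15}
$$
This preserves conformal flatness. In this section all operators and norms refer to $g_n$. By (1), the constraints become
$$
\mathcal L(y,p)=-(\mathcal H,\mathcal J)(g_n,K_n)+\mathcal N(\nabla y,p),\tag{16}
$$
where $\mathcal N$ is a quadratic form with bounded coefficients that does not involve $K_n$, and
$$
\mathcal L(y,p)=\big(-2\Delta y-K_n\cdot p,\ \ {\rm div}\,p+2K_n(\nabla y,\cdot)\big).
$$

For a lapse-shift pair $Z=(N,Y)$, set
$$
w=dN+K_n(Y,\cdot),\qquad F_{ij}=\nabla_iY_j+N(K_n)_{ij}=E_{ij}+\Omega_{ij},
$$
with $E$ symmetric and $\Omega$ antisymmetric. Integration by parts gives
$$
\int Z\cdot\mathcal L(y,p)=\int\left(2w\cdot\nabla y-E\cdot p\right).\tag{17}
$$

Let $\dot H^1\subset L^6$ be the completion of compactly supported fields in the norm $\|\nabla\cdot\|_2$. We call $Z$ *symmetric* if it is invariant under rotation by $2\pi/n$, with $N,Y^\varphi$ even and $Y^A$ odd in $\varphi$. We define $y_Z\in\dot H^1$ by $\Delta y_Z={\rm div}\,w$.

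Fix axisymmetric cutoffs $0\le\eta_1,\eta_2\le1$ supported in a solid torus off the axis, with $\eta_1=1$ near $\mathcal T$ and $\eta_2=1$ on the support of $\eta_1$. Let $\Pi$ keep the trace-free part of a tensor and multiply its trace part by $\eta_2$. We will invert $\mathcal L$ using the quadratic form
$$
Q(Z)=\int\left(2|\nabla y_Z|^2+E\cdot\Pi E\right).
$$

### A. Frequency dependence

Regard $Z=Ne_0+Y$ as a section of the Lorentzian bundle spanned by $e_0$ and the tangent vectors. The formula $\mathcal D_iZ=w_ie_0+F_{ij}e_j$ defines a metric connection on it. Let $e_A,e_3$ be the $g_n$-orthonormal frame along $\partial_A,\partial_\varphi$. We undo the corrugation with the boost
$$
\hat e_0=\cosh\beta\,e_0-\sinh\beta\,e_3,\qquad \hat e_3=\cosh\beta\,e_3-\sinh\beta\,e_0 .
$$
By (8), $K_n(e_3,e_3)=e_3(\beta)$ exactly, so the large connection coefficient cancels. Up to $O(\varepsilon)$,
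$$
\begin{aligned}
\mathcal D_A\hat e_0&=c_{0A}\,\hat e_3,& u\,\mathcal D_3\hat e_0&=u\cosh\beta\;c_0+D(u\sinh\beta),\\
\mathcal D_A\hat e_3&=c_{0A}\,\hat e_0,& u\,\mathcal D_3\hat e_3&=-u\sinh\beta\;c_0-D(u\cosh\beta).
\end{aligned}\tag{18}
$$
All connection coefficients of the boosted frame are thus bounded on the support of $\eta_1$.

Write $Z=z^0\hat e_0+z^3\hat e_3+z^Ae_A$, and let $\|Z\|_*$ be the $\dot H^1$ norm of the pair $(z^0,z^ie_i)$. This pair equals $(N,Y)$ outside $\mathcal T$. We have $\|Z\|_6\le C\|Z\|_*$ and $\|\nabla Z\|_2\le Cn\|Z\|_*$.

We claim that, for large $n$ and symmetric $Z\in\dot H^1$,
$$
\|Z\|_*^2\le C\,Q(Z),\qquad C\text{ independent of }n.\tag{19}
$$
We first prove the weaker inequality
$$
\|Z\|_*^2\le C\,Q(Z)+C\int r_{\rm BL}^{-3}|Z|^2.\tag{20}
$$

On the support of $\eta_1$ we have, up to terms $O(|Z|)$,
$$
e_iz^0=\cosh\beta\,w_i+\sinh\beta\,F_{i3},\qquad e_iz^3=\sinh\beta\,w_i+\cosh\beta\,F_{i3},\qquad e_iz^A=F_{iA}.
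$$
Let $\vartheta^A=e^A$ and $\vartheta^3=\cosh\beta\,e^3$, where $e^i$ is the dual frame. The forms $d\vartheta^k$ are bounded, since $d\vartheta^3$ contains no $\varphi$ derivative. By Stokes' theorem, the three-form
$$
\Xi=\epsilon_{ijk}\,dz^i\wedge dz^j\wedge\vartheta^k
$$
has integral $O(\int|Z||dz|)$ whenever $Z$ is supported in the support of $\eta_1$. Pointwise, up to $O(|Z||dz|+|Z|^2)$,
$$
*\Xi=\cosh\beta\left[({\rm tr}F)^2-F_{ij}F_{ji}\right]+2\sinh\beta\left[w_3\,{\rm tr}F-F_{3j}w_j\right].
$$
Hence, up to $O\big((|E|+|Z|)(|dz|+|Z|)\big)$,
$$
\begin{aligned}
*\Xi+2w\cdot dz^0&=\cosh\beta\left(|\Omega|^2+2|w|^2\right)-4\sinh\beta\;\Omega_{3j}w_j\\
&\ge e^{-|\beta|}\left(|\Omega|^2+2|w|^2\right).
\end{aligned}\tag{21}
$$
The last step uses $4|\Omega_{3j}w_j|\le|\Omega|^2+2|w|^2$. It is the dominant energy condition for a Maxwell field with electric part $w$ and magnetic part $\Omega$.

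Apply (21) to $\eta_1Z$ and integrate. Up to terms containing an undifferentiated $Z$, the integral of $w(\eta_1Z)\cdot d(\eta_1z^0)$ equals
$$
\int w\cdot d(\eta_1^2z^0)=\int\nabla y_Z\cdot\nabla(\eta_1^2z^0).
$$
Moreover, $Q$ controls all of $E$ on the support of $\eta_1$. Writing $P^2=Q(Z)+\int r_{\rm BL}^{-3}|Z|^2$, we obtain
$$
\|\eta_1Z\|_*^2\le CP\,(P+\|Z\|_*).
$$

On the support of $1-\eta_1$, both $K_n$ and the Ricci tensor are uniformly $O(r_{\rm BL}^{-3})$. The same bound for $(1-\eta_1)N$ follows by testing $\Delta y_Z={\rm div}\,w$ against $(1-\eta_1)^2N$. For $X=(1-\eta_1)Y$ it follows from the identity
$$
2\int\left|(\nabla_{(i}X_{j)})^{\rm TF}\right|^2=\int\left[|\nabla X|^2+\tfrac13({\rm div}X)^2-{\rm Ric}(X,X)\right].
$$
Adding these bounds proves (20).

Now suppose that (19) fails. Then along a sequence $n\to\infty$ there are symmetric $Z_n$ with $\|Z_n\|_*=1$ and $Q(Z_n)\to0$. A subsequence of the pairs $(z^0,z^ie_i)$ converges weakly in $\dot H^1$. It converges strongly in $L^2$ with weight $r_{\rm BL}^{-3}$, because this weight lies in $L^{3/2}$. By (20), the limit is nonzero.

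The limit is axisymmetric, since the $n$th term is invariant under rotation by $2\pi/n$. Its components $z^A$ are also odd in $\varphi$, so they vanish.

The $x$ derivatives of $\beta$ are bounded. We can therefore pass to the limit in products such as $e^{\pm\beta}D_Az^0$ by integrating by parts in $x$ and using the strong convergence of $z^0$. Equations (7) and (18), together with $\partial_\varphi z^A\rightharpoonup0$, give
$$
u\,w_A\rightharpoonup U\left(D_Az^0+c_{0A}z^3\right),\qquad 
2u\,E_{A3}\rightharpoonup U\left[UD_A(z^3/U)+2c_{0A}z^0\right].
$$

Since $Q(Z_n)\to0$, we have $E_{A3}\to0$. Also $\int w\cdot\nabla\phi\to0$ for every axisymmetric test function $\phi$, including those that meet the axis. The limit thus satisfies
$$
UD(z^3/U)=-2c_0z^0,\qquad{\rm div}_{\bar g}(dz^0+z^3c_0)=0.
$$
Here $z^3c_0=\bar K(z^3U^{-1}\partial_\varphi,\cdot)$, and $\bar K$ is divergence free. Hence
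$$
{\rm div}_{\bar g}(z^3c_0)=Uc_0\cdot D(z^3/U)=-|\bar K|^2z^0 .
$$
So $\Delta_{\bar g}z^0=|\bar K|^2z^0$ with $z^0\in\dot H^1$, which forces $z^0=0$. Then $z^3/U$ is constant, and $z^3\in L^6$ forces $z^3=0$. This contradiction proves (19).

### B. Exact solution of the constraints

Consider a source in $L^{6/5}\cap L^2$ that is symmetric in the same sense as $Z$. By (19) and the Lax-Milgram theorem, it is represented in the inner product $Q$ by a unique symmetric $Z$. By (17), the pair
$$
(y,p)=(y_Z,\,-\Pi E)
$$
solves $\mathcal L(y,p)={\rm source}$ when tested against symmetric fields. Both sides are symmetric, so the equation holds. The norms $\|Z\|_*$, $\|\nabla y\|_2$ and $\|p\|_2$ are bounded by $C\|{\rm source}\|_{6/5}$.

The equations for $(y,Y,N)$ form a triangular elliptic system. The scalar component prescribes $\Delta y$. The vector component has the uniformly strongly elliptic principal part ${\rm div}\,\Pi\,\nabla_{(i}Y_{j)}$. The third equation is $\Delta N=\Delta y-{\rm div}\,K_n(Y,\cdot)$. The $H^2$ estimates and the bounds on $K_n$ give
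$$
\|(\nabla y,p)\|_{H^1}\le Cn^2\,\|{\rm source}\|_{L^{6/5}\cap L^2}.\tag{22}
$$

Products of $H^1$ functions lie in $L^1\cap L^3\subset L^{6/5}\cap L^2$, and $\mathcal N$ respects the symmetries. Regard (16) as a fixed-point equation for the source. By (14) and (22), its Lipschitz constant on a ball of radius $C\varepsilon^{2L}$ is $O(\varepsilon^{2L-4})$. For $L\ge3$ and large $n$ it is a contraction. We obtain an exact vacuum solution (15) with
$$
\|y\|_6+\|(\nabla y,p)\|_{H^1}\le C\varepsilon^{2L-2}.\tag{23}
$$

Elliptic bootstrapping shows that the solution is smooth. Each step loses a power of $n$ that does not depend on $L$. Given $j$, we may therefore fix $L$ so that $(y,p)=O(\varepsilon^2)$ in $C^j$ on compact sets.

In the ends, $(y,N,Y)\in L^6$ and $(\nabla y,p)\in L^3$. The latter norm is scale invariant and small on distant annuli, so interior estimates give $(y,N,Y)=O(r_{\rm BL}^{-1/2})$, with the corresponding decay of derivatives. The quadratic terms are then $O(r_{\rm BL}^{-3})$. The Green functions of the flat scalar and vector Laplacians improve the decay to $O(r_{\rm BL}^{-3/4})$, and a second application gives $O(r_{\rm BL}^{-1})$.

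The conformal factor is $\psi=(\Sigma/r^2)^{1/4}e^{(\bar v+f+y)/2}$, and ${\rm tr}K$ vanishes outside the support of $\eta_2$. This proves property 1.

### C. ADM mass and spin

The scalar part of (16), with (14) and (23), shows that $\Delta y\to0$ in $L^1$. The flux of $\nabla y$ at infinity therefore tends to zero. Since $f=O(\varepsilon^2/r_{\rm BL})$, the mass tends to that of $\bar g$.

Outside the support of $\eta_2$ the data are maximal and conformally flat. Euclidean rotations and translations are conformal Killing fields there, so the momenta can be evaluated on a fixed large sphere. This gives $S\to ma$. The discrete rotation symmetry removes the components of both momenta orthogonal to the axis, and the reflection removes $P_z$.

Letting $\delta\to0$, with $n$ large enough for each $\delta$, proves property 2. Table I compares the result with earlier values.

**Table I.** Spins attained by conformally flat data for one black hole.

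| Data | Slice | $\epsilon_S$ |
|---|---|---|
| Bowen-York [3,6] | maximal, axisymmetric | 0.9282 |
| Conformal Kerr [4,5] | maximal, axisymmetric | 0.9321 |
| Optimal mixture [5] | maximal, axisymmetric | 0.9324 |
| Thin sandwich [6] | maximal, axisymmetric | $\approx0.94$ |
| This paper | corrugated | arbitrarily close to 1 |

## V. Early Evolution

We now show that the oscillation disappears on a nearby slice. Fix $\delta$ again. In Gaussian coordinates, the development of $(\bar g,\bar K)$ is
$$
\mathbf g=-dt^2+\bar g+2t\bar K+O(t^2).
$$
It is axisymmetric and invariant under $(t,\varphi)\to(-t,-\varphi)$. Consider the embedding
$$
\iota(x,\varphi)=\left(\varepsilon T,\ x+\varepsilon^2X,\ \varphi+\varepsilon\Theta\right),
$$
where $T,\Theta,X$ are the periodic functions of zero mean determined by
$$
\begin{gathered}
\dot T=u\sinh\beta,\qquad U(1+\dot\Theta)=u\cosh\beta,\\
h_{AB}\dot X^B=\dot T\,\partial_AT-U(1+\dot\Theta)\left(U\partial_A\Theta+2Tc_{0A}\right).
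\end{gathered}\tag{24}
$$
The functions $T$ and $\Theta$ exist by (7) and are odd in $s$. The last right side is then odd, so $X$ exists and is even. All three vanish outside $\mathcal T$. Since $1+\dot\Theta>0$, the image of $\iota$ is a graph over $t=0$ for small $\varepsilon$.

The first line of (24) gives $(\iota^*\mathbf g)_{\varphi\varphi}=u^2+O(\varepsilon^2)$. The second cancels the $O(\varepsilon)$ term of $(\iota^*\mathbf g)_{A\varphi}$. Also $(\iota^*\mathbf g)_{AB}=h_{AB}+O(\varepsilon^2)$. Hence $\iota^*\mathbf g=g_0+O(\varepsilon^2)$.

The unit normal is $\cosh\beta\,\partial_t+U^{-1}\sinh\beta\,\partial_\varphi+O(\varepsilon)$. Differentiating it gives the extrinsic curvature
$$
K^\iota_{33}=\frac{\dot\beta}{\varepsilon u}+O(1),\qquad K^\iota_{3A}=D_A\beta+c_{0A}+O(\varepsilon),\qquad K^\iota_{AB}=O(1).
$$
The two $O(1)$ terms vanish by parity. Indeed, $\varepsilon K^\iota$ is smooth in $(x,s,\varepsilon)$, and the construction is invariant under $(s,\varepsilon)\to(-s,-\varepsilon)$. The reflection isometry makes $K^\iota_{33}$ and $K^\iota_{AB}$ odd in $s$, so they are also odd in $\varepsilon$.

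Comparison with (8) and (15) yields
$$
|\partial^j(g-\iota^*\mathbf g)|+\varepsilon\,|\partial^j(K-K^\iota)|\le C\varepsilon^{2-j}\tag{25}
$$
on compact sets, for $j$ up to any preassigned order.

Now magnify lengths by $1/\varepsilon$. The metric $\mathbf g$, the corrugated slice and its translates in $t$ then have uniformly bounded geometry. These slices are uniformly spacelike, and $t=0$ lies within a bounded time of the corrugated one. By (25), the two vacuum data sets on the corrugated slice differ by $O(\varepsilon^2)$ in $C^j$.

We use Cauchy stability in the wave-map gauge with background $\mathbf g$ [19]. In a truncated cone of bounded size, data sufficiently close to the background in a high Sobolev norm have a solution throughout the cone. Its distance from the background is bounded by a constant times the initial distance. The constants are uniform here, and solutions in overlapping cones agree by uniqueness.

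Thus the development of $(g,K)$, taken in both time directions, contains the slice $t=0$. In the original units its data satisfy
$$
\hat g-\bar g=O(\varepsilon^2),\qquad \partial(\hat g-\bar g)=O(\varepsilon),\qquad \hat K-\bar K=O(\varepsilon)\tag{26}
$$
on compact sets. Letting $\delta\to0$ as before gives the convergence to Kerr stated in property 3. In particular, the angular momentum integral over the throat $r=r_0=\sqrt{m^2-a^2}/2$ of this slice tends to $ma$, so the spin belongs to the hole.

It remains to find the horizon. In Kerr, $K$ has zero trace over the coordinate spheres. Their area element is
$$
\left[(r_{\rm BL}^2+a^2)^2-a^2(r_{\rm BL}^2-2mr_{\rm BL}+a^2)\sin^2\theta\right]^{1/2}\sin\theta\,d\theta\,d\varphi .
$$
The bracket has positive derivative in $r_{\rm BL}$, and $r_{\rm BL}$ has its only critical point, a minimum, at $r_0$. So for any small $d>0$ the spheres $r=r_0\pm d$ have outward expansions of sign $\pm$. This persists for $(\hat g,\hat K)$ far enough along the sequence.

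A region bounded by two such surfaces contains a closed marginally outer trapped surface separating them [20,21]. By Eichmair's almost minimizing property [21, Sec. 3], it can be chosen so that its area exceeds that of any other separating surface inside the region by at most a constant times the volume of the region. The constant depends only on $\sup|\hat K|$.

Comparison with the throat bounds the area above by $A_{\rm Kerr}+O(d)+o(1)$. Radial projection onto the throat does not increase Kerr areas, so the area is at least $A_{\rm Kerr}-o(1)$. Letting $d\to0$ slowly completes the proof of property 3. The Christodoulou mass $M_H$ formed from this area and $S$ tends to $m$, so $\chi=S/M_H^2\to a/m$ as well.

## VI. Discussion

We have answered the question raised in Ref. [5]: a suitable extrinsic curvature takes conformally flat puncture data as close to the Kerr bound as desired. The mechanism is the identity (11). After averaging, the constraints for a conformally flat metric with azimuthal radius $u$ become those for a conformally curved metric with radius $u\langle\cosh\beta\rangle$. The boosts needed stay bounded in the extremal limit, since (4) gives $e^{q_K}\le2$ and hence $\alpha<2$. There is no conflict with Refs. [9–12], because the data only approximate slices of Kerr.

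The construction gives up both maximal slicing and axisymmetry. It does not determine the best value of $\epsilon_S$ when those conditions are kept. The proof of (19) is by compactness, so it gives no explicit frequency $n$ for a prescribed accuracy. It also uses the discrete rotation symmetry, which a generic binary lacks.

Our control of the evolution is limited to early times. The marginally trapped surface lies on the smoothed slice, and we have not shown that it is outermost. The residual perturbation is small in $C^1$, but we have shown only that its curvature is bounded, so stability theorems requiring many small derivatives do not apply directly. Because the excess mass tends to zero, we expect the final spin to approach $a/m$ too, in contrast with the value $0.935$ found in Ref. [5]. That late-time statement is not proved here.
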